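\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\N}{\mathtt{N}}

\title{Skeletal stochastic differential equations\\ through one bounded martingale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fekete, Fontbona and Kyprianou described a continuous-state branching process (CSBP) and its Galton--Watson skeleton by a coupled system of SDEs. They showed that the system has a unique strong solution. They also showed that, after a Poisson start, the skeleton remains conditionally Poisson and the mass is the original CSBP.

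We give a short proof of this theorem. The system is solved one coordinate after the other, and its law is read off from a bounded martingale found by one application of It\^o's formula. The Poisson intensity may depend on time, so the same martingale gives their finite-horizon decomposition. Their third theorem, the convergence of the skeleton to a spine, then reduces to the pointwise convergence of an explicit density, and holds in total variation.

\medskip
\noindent\emph{MSC:} 60J80, 60H30.
\emph{Keywords:} continuous-state branching processes, stochastic differential equations, skeleton, spine.
\end{abstract}

\section{Introduction}

Fix a branching mechanism
\begin{equation}\label{psi}
\psi(\theta)=-\alpha\theta+\beta\theta^2+\int_0^\infty(\e^{-\theta r}-1+\theta r)\,\Pi(\dd r),\qquad \theta\ge0,
\end{equation}
where $\alpha\in\mathbb R$, $\beta\ge0$ and $\int_0^\infty(r\wedge r^2)\Pi(\dd r)<\infty$. It is convex and continuously differentiable on $[0,\infty)$. We exclude the case in which $-\psi$ is a Bernstein function. Then $\psi(\infty)=\infty$, and $\psi$ has a largest root $\lambda^*\geq 0$, which is positive exactly in the supercritical case $\alpha>0$. The $\psi$-CSBP is the c\`adl\`ag Markov process $(X,\mathbb P_x)$ on $[0,\infty)$ with
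\begin{equation}\label{semigroup}
\mathbb E_x[\e^{-\theta X_t}]=\e^{-xu_t(\theta)},\qquad
\partial_tu_t(\theta)=-\psi(u_t(\theta)),\quad u_0(\theta)=\theta .
\end{equation}
It is realised by the equation
\begin{equation}\label{csbp}
X_t=X_0+\alpha\int_0^tX_s\,\dd s+\sqrt{2\beta}\int_0^t\!\int_0^{X_{s-}}\!W(\dd s,\dd\nu)
+\int_0^t\!\int_0^\infty\!\int_0^{X_{s-}}\!r\,\tilde N(\dd s,\dd r,\dd\nu).
\end{equation}
Here $W$ is a white noise with intensity $\dd s\,\dd\nu$, and $\tilde N$ is an independent compensated Poisson measure with intensity $\dd s\,\Pi(\dd r)\,\dd\nu$. More precisely, Theorems 2.5 and 3.1 of \cite{DL} give the following.
\begin{itemize}
\item[(A)] Equation \eqref{csbp} has a pathwise unique non-negative strong solution, which is a $\psi$-CSBP. Strong existence and pathwise uniqueness persist when an independent subordinator of finite mean is added to the right-hand side.
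\end{itemize}
Three pieces of background are needed for what follows.

\medskip
\noindent{\bf Extinction.} Under Grey's condition \cite{Grey},
\begin{equation}\label{grey}
\int^\infty\frac{\dd\theta}{\psi(\theta)}<\infty,
\end{equation}
the function $v_t:=u_t(\infty)$ is finite for $t>0$, solves $\dot v=-\psi(v)$ and decreases strictly to $\lambda^*$. Moreover $\mathbb P_x(X_t=0)=\e^{-xv_t}$.

\medskip
\noindent{\bf The spine.} Let $\alpha\le0$ and $x>0$, and assume \eqref{grey}. The law $\mathbb P_x^\uparrow$ of the CSBP conditioned to survive forever is defined by its density $\e^{-\alpha t}X_t/x$ with respect to $\mathbb P_x$ on $\sigma(X_s:s\le t)$; see \cite{Lambert}. Fittipaldi and Fontbona \cite{FF} showed that it is the law of the solution to
\begin{equation}\label{spine}
\begin{split}
X^\uparrow_t=x&+\alpha\int_0^tX^\uparrow_s\,\dd s+\sqrt{2\beta}\int_0^t\!\int_0^{X^\uparrow_{s-}}\!W(\dd s,\dd\nu)\\
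&+\int_0^t\!\int_0^\infty\!\int_0^{X^\uparrow_{s-}}\!r\,\tilde N(\dd s,\dd r,\dd\nu)+S_t,
\end{split}
\end{equation}
where the spine $S$ is an independent subordinator with drift $2\beta$ and L\'evy measure $r\Pi(\dd r)$.

\medskip
\noindent{\bf Skeletons.} A supercritical CSBP can be rebuilt from a Galton--Watson process along which subcritical mass immigrates \cite{DW,BFM,BKM}. Skeletons with a finite time horizon appear in \cite{DLG,EW}. Fekete, Fontbona and Kyprianou \cite{FFK} expressed both decompositions as coupled SDEs and recovered \eqref{spine} in the limit.

The proof in \cite{FFK} builds a weak solution from excursion measures. It passes through a martingale problem and the Yamada--Watanabe theorem to reach a strong solution. It identifies the law by local uniqueness for a PDE, extended to all times by the branching and Markov properties. The spine is obtained from uniform convergence of space-time Feller semigroups.

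Since then, Chen and Li \cite{CL} have studied a general class of SDEs with one continuous and one discrete type. Closest to this article is the work of Foucart and H\'enard \cite{FH}, who reprove the time-homogeneous decomposition in law. They construct the two-type process as a Feller process, find a core, intertwine the generators and then the semigroups through the Poisson kernel, and apply the theorem of Rogers and Pitman \cite{RP}. They also treat explosive processes and intensities below $\lambda^*$, which we do not.

\bigskip
Our objective is to prove all three theorems of \cite{FFK} directly from the SDE. We need no excursion measure, PDE, martingale problem or Feller theory, and we never need the Markov property of the coupled system. Their place is taken by a martingale $\e^{-a_s\Lambda_s}z_s^{Z_s}$ with values in $[0,1]$, where $\Lambda$ is the mass and $Z$ the skeleton.

The ingredients have precedents. Exponentials with parameters running backwards in time are a standard tool for branching processes, and they are used for skeletal SDEs of superprocesses in \cite{FFK2}. For constant intensity, the algebraic identity behind our martingale occurs in \cite{BKM,FFK,FH}. The induction in Proposition \ref{poisson} follows the idea of \cite{RP}. The contribution here is to show that these two short steps suffice, for constant and varying intensity at once, and that the spine limit is a corollary.

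\section{Main results}

We first write one system that contains both systems of \cite{FFK}. Let $T\in(0,\infty]$. Call a continuously differentiable function $\lambda:[0,T)\to(0,\infty)$ \emph{admissible} if
\begin{equation}\label{adm}
\lambda_s\ge\lambda^*\qquad\text{and}\qquad \kappa_s:=\frac{\psi(\lambda_s)-\dot\lambda_s}{\lambda_s}\ge0,\qquad s<T.
\end{equation}
The second inequality is a time-dependent form of the Poissonisation condition of \cite{FS}. For $\ell>0$ put
\begin{equation}\label{esscher}
\psi_\ell(\theta):=\psi(\theta+\ell)-\psi(\ell)
=\psi'(\ell)\theta+\beta\theta^2+\int_0^\infty(\e^{-\theta r}-1+\theta r)\e^{-\ell r}\Pi(\dd r).
\end{equation}
By convexity, $\psi_\ell\ge\psi$. If $\ell\ge\lambda^*$, then also $\psi'(\ell)>0$ and $\psi_\ell\ge0$.

An individual of the skeleton is replaced by $k\in\mathbb N_0$ children and a mass $r\ge0$ at rate
\begin{equation}\label{mu}
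\mu_s(\dd r,\{k\})=\bigl(\kappa_s\one_{\{k=0\}}+\beta\lambda_s\one_{\{k=2\}}\bigr)\delta_0(\dd r)
+\one_{\{k\ge2\}}\frac{\lambda_s^{k-1}r^k}{k!}\e^{-\lambda_sr}\Pi(\dd r).
\end{equation}
Summing the exponential series gives
\begin{equation}\label{moments}
\int\mu_s(\dd r,\dd k)=\psi'(\lambda_s)-\dot\lambda_s/\lambda_s,\qquad
\int k\,\mu_s(\dd r,\dd k)=\psi'(\lambda_s)+\alpha .
\end{equation}

We work with a filtration $(\mathcal G_t)$ satisfying the usual conditions. Relative to it, let $W$ be a white noise as above, and let $\N^0,\N^1,\N^2$ be Poisson measures with respective intensities
\[
\dd s\,\e^{-\lambda_sr}\Pi(\dd r)\,\dd\nu,\qquad
\dd s\,r\e^{-\lambda_sr}\Pi(\dd r)\,\sharp(\dd j),\qquad
\dd s\,\mu_s(\dd r,\dd k)\,\sharp(\dd j).
\]
Here $\sharp$ is counting measure on $\{1,2,\dots\}$, and the four noises are independent. Given $\mathcal G_0$-measurable $\Lambda_0\ge0$ and $Z_0\in\mathbb N_0$, the \emph{skeletal system} is
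\begin{align}
Z_t&=Z_0+\int_0^t\!\!\int(k-1)\one_{\{j\le Z_{s-}\}}\,\N^2(\dd s,\dd r,\dd k,\dd j),\label{Z}\\
\Lambda_t&=I_t-\int_0^t\psi'(\lambda_s)\Lambda_s\,\dd s+\sqrt{2\beta}\int_0^t\!\int_0^{\Lambda_{s-}}\!W(\dd s,\dd\nu)
+\int_0^t\!\int_0^\infty\!\int_0^{\Lambda_{s-}}\!r\,\tilde\N^0(\dd s,\dd r,\dd\nu),\label{L}
\end{align}
for $t<T$. The process $I$ collects the initial and the immigrated mass:
\begin{equation}\label{I}
\begin{split}
I_t=\Lambda_0+2\beta\int_0^tZ_s\,\dd s&+\int_0^t\!\!\int r\one_{\{j\le Z_{s-}\}}\,\N^1(\dd s,\dd r,\dd j)\\
&+\int_0^t\!\!\int r\one_{\{j\le Z_{s-}\}}\,\N^2(\dd s,\dd r,\dd k,\dd j).
\end{split}
\end{equation}
Solutions are adapted, c\`adl\`ag and $[0,\infty)\times\mathbb N_0$-valued. A solution is \emph{strong} if it is adapted to the augmented filtration of the initial values and the noises. It has a \emph{Poisson start} if, given $\Lambda_0$, the variable $Z_0$ is Poisson with mean $\lambda_0\Lambda_0$.

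For constant $\lambda$, the measure $\mu_s(\dd r,\{k\})$ is the measure $\psi'(\lambda)p_k\eta_k(\dd r)$ of \cite{FFK}, and we have their first system. Their main theorem reads as follows.

\begin{theorem}\label{thm1}
Let $\alpha>0$, and let $\lambda_s\equiv\lambda\ge\lambda^*$ on $[0,\infty)$. For arbitrary initial values, the skeletal system has a pathwise unique strong solution. After a Poisson start, the following hold.
\begin{itemize}
\item[(i)] Given $\sigma(\Lambda_s:s\le t)$, the variable $Z_t$ is Poisson with mean $\lambda\Lambda_t$, for every $t\ge0$.
\item[(ii)] $\Lambda$ is a Markov process and a weak solution to \eqref{csbp}.
\item[(iii)] Given $Z_0=0$, the process $\Lambda$ is a subcritical $\psi_\lambda$-CSBP.
\end{itemize}
\end{theorem}

Next assume \eqref{grey}, let $T<\infty$ and take $\lambda_s=v_{T-s}$. Then $\dot\lambda=\psi(\lambda)$, so $\lambda$ is admissible and $\kappa\equiv0$. Now $\mu_s(\dd r,\{k\})$ is the measure $q^{T-s}p_k^{T-s}\eta_k^{T-s}(\dd r)$ of \cite{FFK}, and we have their second system. Its skeleton represents the individuals with descendants at time $T$.

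\begin{theorem}\label{thm2}
Let $\alpha\in\mathbb R$, assume \eqref{grey}, and let $\lambda_s=v_{T-s}$ on $[0,T)$. For arbitrary initial values, the skeletal system has a pathwise unique strong solution $(\Lambda^T,Z^T)$. After a Poisson start, the following hold.
\begin{itemize}
\item[(i)] Given $\sigma(\Lambda^T_s:s\le t)$, the variable $Z^T_t$ is Poisson with mean $v_{T-t}\Lambda^T_t$, for every $t<T$.
\item[(ii)] $\Lambda^T$ is a Markov process and a weak solution to \eqref{csbp} on $[0,T)$.
\item[(iii)] Given $Z^T_0=0$, the process $\Lambda^T$ has the law of $(X_t,t<T)$ given $X_T=0$, where $X$ solves \eqref{csbp} with $X_0$ distributed as $\Lambda^T_0$.
\end{itemize}
\end{theorem}

The last theorem lets the horizon tend to infinity. It is proved in \cite{FFK} for the Skorokhod topology.

\begin{theorem}\label{thm3}
In Theorem \ref{thm2}, let $\alpha\le0$ and take a Poisson start with $\Lambda_0^T=x>0$. Let $X^\uparrow$ be a weak solution to \eqref{spine}. For every $t>0$, as $T\to\infty$, the law of $((\Lambda^T_s,Z^T_s),s\le t)$ given $Z_0^T>0$ converges in total variation to the law of $((X^\uparrow_s,1),s\le t)$. In particular, it converges weakly in the Skorokhod topology.
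\end{theorem}

Section \ref{s:mart} constructs the martingale and derives claims (i) and (ii) for every admissible $\lambda$. Section \ref{s:one} solves the system for constant $\lambda$, which completes the proof of Theorem \ref{thm1}. Sections \ref{s:two} and \ref{s:three} prove the other two theorems.

\section{A bounded martingale for the coupled SDE}\label{s:mart}

In this section $\lambda$ is admissible and $(\Lambda,Z)$ is any solution of the skeletal system. We set $0^0=1$.

If $n$ is Poisson with mean $\lambda x$, the average of $\e^{-ax}z^n$ is $\e^{-qx}$, where $q=a+\lambda(1-z)$. So we look for a martingale of the form $\e^{-a\Lambda}z^Z$ in which $q$ follows the flow \eqref{semigroup}.

\begin{lemma}\label{mart}
Fix $t<T$, $\theta\ge0$ and $w\in[0,1]$. There are deterministic functions $a:[0,t]\to[0,\infty)$ and $z:[0,t]\to[0,1]$, with $a_t=\theta$ and $z_t=w$, such that
\begin{equation}\label{key}
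a_s+\lambda_s(1-z_s)=u_{t-s}\bigl(\theta+\lambda_t(1-w)\bigr),\qquad s\le t,
\end{equation}
and $M_s=\e^{-a_s\Lambda_s}z_s^{Z_s}$, $s\le t$, is a martingale.
\end{lemma}

\begin{proof}
Let $q_s$ be the right-hand side of \eqref{key}, so that $\dot q=\psi(q)$. Solve
\[
\dot a_s=\psi_{\lambda_s}(a_s),\qquad a_t=\theta,
\]
backwards in time. The vector field is locally Lipschitz, non-negative and zero at $0$. Hence the solution exists on $[0,t]$ and stays in $[0,\theta]$. Define $z$ by \eqref{key}.

The claim $z\in[0,1]$ means that $a\le q\le a+\lambda$. These inequalities hold at time $t$. By convexity and \eqref{adm},
\[
\dot a\ge\psi(a),\qquad \dot q=\psi(q),\qquad \dot a+\dot\lambda\le\psi(a+\lambda).
\]
As $\psi$ is $C^1$, each of the differences $f=a-q$ and $f=q-a-\lambda$ satisfies $\dot f\ge cf$ for some continuous function $c$. Thus $f_s\exp(-\int_0^sc)$ is non-decreasing, and $f_t\le0$ gives $f\le0$ on $[0,t]$.

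By It\^o's formula and \eqref{esscher}, $M$ is a local martingale plus the time integral of
\begin{equation}\label{drift}
\Lambda M\,\bigl(\psi_\lambda(a)-\dot a\bigr)+Z\e^{-a\Lambda}z^{Z-1}\,(\dot z+B).
\end{equation}
Here the time index is omitted, the second term is zero when $Z=0$, and
\[
B=-2\beta az+\int(\e^{-ar}z-z)\,r\e^{-\lambda r}\Pi(\dd r)+\int(\e^{-ar}z^k-z)\,\mu(\dd r,\dd k).
\]
The first term of \eqref{drift} vanishes by the choice of $a$. In $B$, the first integral supplies the term $k=1$ that is missing from the exponential series in \eqref{mu}. Summing the series and using $q=a+\lambda-\lambda z$, we get
\begin{align*}
\lambda B&=\beta\bigl(q^2-(a+\lambda)^2+z\lambda^2\bigr)
+\int\bigl(\e^{-qr}-\e^{-(a+\lambda)r}+z(\e^{-\lambda r}-1)\bigr)\Pi(\dd r)+\lambda\kappa(1-z)\\
&=\psi(q)-\psi(a+\lambda)+z\psi(\lambda)+(1-z)\bigl(\psi(\lambda)-\dot\lambda\bigr)\\
&=\dot q-\dot a-(1-z)\dot\lambda\\
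&=-\lambda\dot z .
\end{align*}
In the second line the linear terms of $\psi$ cancel, because $q-(a+\lambda)+z\lambda=0$. The last line is the derivative of \eqref{key}. So \eqref{drift} vanishes. Thus $M$ is a local martingale with values in $[0,1]$, and hence a martingale.
\end{proof}

\begin{prop}\label{poisson}
After a Poisson start, $Z_t$ is Poisson with mean $\lambda_t\Lambda_t$ given $\sigma(\Lambda_s:s\le t)$, for every $t<T$. Moreover, on $[0,T)$ the process $\Lambda$ is a $\psi$-CSBP and a weak solution to \eqref{csbp}.
\end{prop}

\begin{proof}
Let $0=s_0<\dots<s_n=s<t<T$ and $\mathcal H=\sigma(\Lambda_{s_0},\dots,\Lambda_{s_n})$. We argue by induction on $n$. Suppose that $Z_s$ is Poisson with mean $\lambda_s\Lambda_s$ given $\mathcal H$; for $n=0$ this is the hypothesis. By Lemma \ref{mart},
\begin{equation}\label{step}
\E\bigl[\e^{-\theta\Lambda_t}w^{Z_t}\bigm|\mathcal H\bigr]
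=\E\bigl[\e^{-a_s\Lambda_s}z_s^{Z_s}\bigm|\mathcal H\bigr]
=\exp\bigl\{-\Lambda_s\,u_{t-s}\bigl(\theta+\lambda_t(1-w)\bigr)\bigr\}.
\end{equation}
The right-hand side is unchanged when $(\theta,w)$ is replaced by $(\theta+\lambda_t(1-w),1)$. Hence
\[
\E\bigl[\one_H\,\e^{-\theta\Lambda_t}\,w^{Z_t}\bigr]
=\E\bigl[\one_H\,\e^{-\theta\Lambda_t}\,\e^{-\lambda_t(1-w)\Lambda_t}\bigr],
\qquad H\in\mathcal H,\ \theta\ge0 .
\]
By uniqueness of Laplace transforms, $\E[w^{Z_t}\mid\mathcal H,\Lambda_t]=\e^{-\lambda_t(1-w)\Lambda_t}$ for all $w\in[0,1]$. This is the induction hypothesis with one more time point. It therefore holds for every finite set of times, and the monotone class theorem gives the first claim.

Now \eqref{step} also holds for every finite set of times. With $w=1$, it says that $\Lambda$ is Markov with semigroup \eqref{semigroup}. So $\Lambda$ has the law of the solution $X$ to \eqref{csbp} with $X_0$ distributed as $\Lambda_0$. To obtain driving noises for $\Lambda$, extend the probability space and sample them from the conditional law of $(W,N)$ given $X$, evaluated at the path $\Lambda$.
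\end{proof}

\section{Constant intensity: Proof of Theorem \ref{thm1}}\label{s:one}

We solve for $Z$, then for $I$, and then for $\Lambda$.

\medskip
\noindent{\bf The skeleton and the immigration.} This step applies to every admissible $\lambda$. Equation \eqref{Z} does not involve $\Lambda$, and by \eqref{moments} it has a locally bounded jump rate in each state. It is therefore solved uniquely, atom by atom, up to the time $\tau_K$ at which $Z$ first exceeds $K$. By \eqref{moments} and Gronwall's lemma,
\[
\E[Z_{t\wedge\tau_K}\mid\mathcal G_0]\le Z_0\exp\int_0^t\bigl(\psi'(\lambda_s)+\alpha\bigr)\dd s,\qquad t<T .
\]
Letting $K\to\infty$ shows that $Z$ does not explode before $T$. Formula \eqref{I} now defines a non-decreasing process $I$. It is finite because $Z$ is locally bounded, and so is $s\mapsto\int r^2\e^{-\lambda_sr}\Pi(\dd r)$. Both $Z$ and $I$ are adapted to the initial values and the noises.

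\medskip
\noindent{\bf The mass.} Let $\lambda$ be constant. Put $\sigma_0=0$, and let $\sigma_1,\sigma_2,\dots$ be the successive times of the atoms of $\N^2$ with $j\le Z_{s-}$. These stopping times increase to infinity. On $\{\sigma_i<\infty\}$, the noises shifted by $\sigma_i$ have their original law and are independent of $\mathcal G_{\sigma_i}$.

Suppose that $Z_{\sigma_i}=n$. On $[\sigma_i,\sigma_{i+1})$, equation \eqref{L} is equation \eqref{csbp} for the mechanism $\psi_\lambda$, with an independent subordinator added. This subordinator has drift $2\beta n$ and L\'evy measure $nr\e^{-\lambda r}\Pi(\dd r)$, so its mean $n\psi''(\lambda)$ is finite. By (A), there is exactly one solution on this interval starting from $\Lambda_{\sigma_i}$, and it is strong. (Uniqueness holds up to a stopping time, since (A) lets us continue any solution beyond it.) At time $\sigma_{i+1}$, the equation adds the mass $r$ of the atom. Induction on $i$ gives strong existence and pathwise uniqueness.

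\medskip
\noindent{\bf Claims (i)--(iii).} The first two are Proposition \ref{poisson}. If $Z_0=0$, then $Z\equiv0$ and $I\equiv\Lambda_0$. So \eqref{L} is equation \eqref{csbp} for $\psi_\lambda$, which is subcritical because $\psi'(\lambda)>0$. \hfill$\square$

\begin{rem}
As noted in \cite{FFK}, the finite mean can be replaced by the conditions $\int(1\wedge r^2)\Pi(\dd r)<\infty$ and $\int_{0+}\dd\theta/|\psi(\theta)|=\infty$, with large jumps left uncompensated in \eqref{psi} and \eqref{csbp}. Our proof covers this case with two changes. In Section \ref{s:mart}, take $\theta>0$, so that $a$ and $q$ stay in $(0,\infty)$, where $\psi$ is smooth. In this section, non-explosion of $Z$ follows from the criterion $\int^{1-}\dd z/|F(z)|=\infty$ of \cite[Chapter V]{Harris}, applied to its branching generator $F(z)=\psi(\lambda(1-z))/\lambda$.
\end{rem}

\section{Finite horizon: Proof of Theorem \ref{thm2}}\label{s:two}

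Section \ref{s:mart} and the construction of $Z$ and $I$ already allow $\lambda$ to vary. Fact (A), however, concerns constant coefficients, so we solve \eqref{L} directly. The lemma below includes constant $\lambda$, and so could also replace the use of (A) for the mass in Section \ref{s:one}. The method is classical: we apply the test functions of \cite{YW} to the Euler scheme, as in \cite{GR} and, with jumps, in \cite{Zhao,LT}.

\begin{lemma}\label{solve}
Let $\lambda$ be admissible, and let $I$ be a non-negative, non-decreasing, adapted c\`adl\`ag process. Then \eqref{L} has a pathwise unique non-negative solution. It is adapted to the augmented filtration of $(I,W,\N^0)$.
\end{lemma}

\begin{proof}
It suffices to work on $[0,t_0]$ with $t_0<T$. On this interval, let $c$ bound both $\psi'(\lambda_s)\geq 0$ and $\psi''(\lambda_s)=2\beta+\int r^2\e^{-\lambda_sr}\Pi(\dd r)$. For a predictable process $V\ge0$ with bounded paths, let $J(V)$ be the sum of the three integral terms of \eqref{L}, with $V_s$ in place of $\Lambda_s$ and $\Lambda_{s-}$. The equation reads $\Lambda=I+J(\Lambda_-)$. For $D=J(V)-J(V')$ and $U=V-V'$, the It\^o isometry gives
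\begin{equation}\label{iso}
\E|D_t-D_s|\le c\ell+\sqrt{c\ell},\qquad \ell=\E\int_s^t|U_y|\,\dd y .
\end{equation}

\emph{A stability estimate.} Let $\rho(V)=|V-(I+J(V))^+|$, which measures how far $V$ is from solving the equation, and put $\rho=\rho(V)+\rho(V')$. We claim that for every $\varepsilon>0$ there is a constant $C_\varepsilon$, depending only on $\varepsilon$ and $c$, such that
\begin{equation}\label{stab}
\E|D_\tau|\le(1+ct_0)\varepsilon+C_\varepsilon\,\E\int_0^\tau\rho_s\,\dd s
\qquad\text{for all stopping times }\tau\le t_0 .
\end{equation}
Since $\int_{0+}\dd y/y=\infty$, there is an even convex $C^2$ function $\phi$ with bounded $\phi''$ such that
\[
\phi(0)=0,\qquad |\phi'|\le1,\qquad \phi(y)\ge|y|-\varepsilon,\qquad |y|\phi''(y)\le\varepsilon .
\]
The jumps of $D$ have the sign of $U$. By the formulae of It\^o and Taylor, the drift of $\phi(D)$ is therefore at most
\[
-\psi'(\lambda)\phi'(D)U+c\,|U|\sup_{r\ge0}\phi''(D+r\operatorname{sgn}U).
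\]
The number $U$ lies within $\rho$ of $(I+J(V))^+-(I+J(V'))^+$, which lies between $0$ and $D$. There are two cases.
\begin{itemize}
\item If $UD\le0$, then $|U|\le\rho$.
\item If $UD>0$, then $|U|\le|D|+\rho$, the first term is non-positive, and the supremum is at most $\min(\varepsilon/|D|,\|\phi''\|_\infty)$.
\end{itemize}
In both cases the drift is at most $c\varepsilon+c(1+\|\phi''\|_\infty)\rho$. Localisation and Fatou's lemma give \eqref{stab}.

\emph{Uniqueness.} If $V$ and $V'$ are the left limits of two solutions, then $\rho_s=0$ for almost every $s$, and $D$ is the difference of the solutions. Let $\varepsilon\to0$ in \eqref{stab}.

\emph{Existence when $I\le K$.} Put $h=t_0/n$. Define $Y^n=I+J(V^n)$ recursively, with $V^n_s=(Y^n_{ih})^+$ for $s\in(ih,(i+1)h]$. By \eqref{iso} with $V'=0$, the means $\E V_t^n$ are finite and
\[
\E V^n_t\le K+1+2c\int_0^t\E V^n_s\,\dd s .
\]
By Gronwall's lemma they are bounded by a constant $C$, uniformly in $n$ and $t$. Using \eqref{iso} again and the monotonicity of $I$,
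\[
\E\int_0^{t_0}\rho_s(V^n)\,\dd s\le Kh+t_0\bigl(cCh+\sqrt{cCh}\bigr)\longrightarrow0 .
\]
So \eqref{stab} gives $\sup_\tau\E|Y^n_\tau-Y^m_\tau|\to0$ as $n,m\to\infty$. Taking for $\tau$ the first time that $|Y^n-Y^m|$ exceeds a given level, capped at $t_0$, shows that $Y^n$ converges uniformly in probability. The limit $Y$ is c\`adl\`ag and adapted as required. Taking $\tau$ deterministic shows that $Y^n\to Y$, and hence $V^n\to Y_-^+$, in $L^1(\dd s\otimes\mathbf P)$. By \eqref{iso}, $Y=I+J(Y_-^+)$.

Suppose that $Y_t<0$, and let $g=\sup\{s<t:Y_s\ge0\}$. Since $Y_0\ge0$ and $Y$ has no negative jumps, $Y_g\ge0$. On $(g,t]$ we have $Y_-^+=0$, so $Y_t-Y_g=I_t-I_g\ge0$. This is a contradiction. Hence $Y\ge0$, and $Y$ solves \eqref{L}.

\emph{Existence in general.} Let $Y^{(K)}$ be the solution with input $I\wedge K$. By \eqref{stab}, the processes $Y^{(K')}$, $K'\ge K$, agree until $I$ exceeds $K$. As $I_{t_0}<\infty$, they patch together to a solution.
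\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Construct $Z^T$ and $I$ as in Section \ref{s:one}, and then $\Lambda^T$ by Lemma \ref{solve}. This gives the unique strong solution. Claims (i) and (ii) are Proposition \ref{poisson}.

Since $\kappa\equiv0$, the process $Z^T$ is non-decreasing. It is also absorbed at $0$, so $\{Z_0^T=0\}=\{Z^T_t=0\}$ for $t<T$. Let $G$ be a bounded measurable functional of the path on $[0,t]$. By (i), (ii) and the Markov property of $X$,
\[
\E[G(\Lambda^T);Z_0^T=0]=\mathbb E\bigl[G(X)\e^{-v_{T-t}X_t}\bigr]=\mathbb E[G(X);X_T=0].
\]
Dividing by the same identity for $G=1$ proves (iii).
\end{proof}

\section{From skeleton to spine: Proof of Theorem \ref{thm3}}\label{s:three}

Fix $t>0$ and let $T>t$. As $Z^T$ is non-decreasing and absorbed at $0$,
\[
\{Z_t^T=1\}=\{Z^T\equiv1\text{ on }[0,t]\}\subset\{Z^T_0>0\}.
\]
For $G$ as above, claims (i) and (ii) of Theorem \ref{thm2} therefore give
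\begin{equation}\label{density}
\E\bigl[G(\Lambda^T);Z^T\equiv1\text{ on }[0,t]\bigm|Z_0^T>0\bigr]=\mathbb E_x[G(X)R_T],
\qquad R_T=\frac{v_{T-t}X_t\,\e^{-v_{T-t}X_t}}{1-\e^{-xv_T}} .
\end{equation}
We pass to the limit as in the usual construction of $\mathbb P_x^\uparrow$ (cf.\ \cite{Lambert}). As $T\to\infty$, we have $v_T\to\lambda^*=0$ and
\[
\frac{v_{T-t}}{v_T}=\exp\int_{T-t}^T\frac{\psi(v_s)}{v_s}\,\dd s\longrightarrow\e^{-\alpha t}.
\]
Hence $R_T\to R:=\e^{-\alpha t}X_t/x$ pointwise.

On $[0,t]$, compare the conditional law of $(\Lambda^T,Z^T)$ with the law of $(X,1)$ under $\mathbb P^\uparrow_x$. By \eqref{density}, both dominate the image of the measure $(R_T\wedge R)\,\mathbb P_x$ under $X\mapsto(X,1)$. Their total variation distance is thus at most $1-\mathbb E_x[R_T\wedge R]$. This tends to $0$ by dominated convergence, since $\mathbb E_x[R]=1$.

It remains to see that any solution $X^\uparrow$ to \eqref{spine} has law $\mathbb P_x^\uparrow$. This is the result of \cite{FF} recalled in the introduction, and we include a short check. The subordinator $S$ has Laplace exponent $\psi'+\alpha$. With $q_s=u_{t-s}(\theta)$ and $\theta>0$, It\^o's formula shows that
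\[
\exp\Bigl\{-q_sX^\uparrow_s-\int_s^t\bigl(\psi'(q_y)+\alpha\bigr)\dd y\Bigr\},\qquad s\le t,
\]
is a bounded martingale. Put $h=t-s$. Differentiating \eqref{semigroup} in $\theta$ gives $u_h'(\theta)=\exp\{-\int_s^t\psi'(q_y)\dd y\}$. So, given the past up to time $s$ with $X_s^\uparrow=\xi>0$, the Laplace transform of $X_t^\uparrow$ is
\[
\e^{-\alpha h}u_h'(\theta)\,\e^{-\xi u_h(\theta)}
=\mathbb E_\xi\Bigl[\frac{\e^{-\alpha h}X_h}{\xi}\,\e^{-\theta X_h}\Bigr]
=\mathbb E^\uparrow_\xi\bigl[\e^{-\theta X_h}\bigr].
\]
These transition laws do not charge $0$, and $X_0^\uparrow=x>0$. Hence $X^\uparrow$ has law $\mathbb P_x^\uparrow$. \hfill$\square$

\end{document}
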